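\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Sch}{\mathcal S}
\newcommand{\Mu}{\mathfrak M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Bignorm}[1]{\Bigl\lVert#1\Bigr\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}

\title{Gabor frames in amalgam spaces without lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the separated time-frequency sets on which Gabor frame operators with Schwartz windows are bounded on $L^p$: the Dirac comb of the set must be locally a Fourier multiplier in the frequency variable. We then prove a Wiener lemma that uses no group structure. On arbitrary product sets, boundedness of these operators on $L^1$ forces every Gabor frame with Schwartz windows to be a Banach frame for all Wiener amalgam spaces. Versions for $p>1$ hold on product sets and on all sets of polynomial complexity. Quasicrystals with polyhedral acceptance domains support the theory for $1<p<\infty$, while generic ones defined by a ball do so only for $p=2$. Two counterexamples show that Wiener's lemma in $L^p$ fails for general irregular frames.
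\end{abstract}
\maketitle

\section{Introduction}
\noindent Write $\pi(x,\xi)g(t)=e^{2\pi i\xi\cdot t}g(t-x)$. Windows $g^1,\dots,g^n\in L^2(\R^d)$ and discrete sets $\Lambda^1,\dots,\Lambda^n\subset\R^{2d}$ generate the \emph{multi-window Gabor system}
\[
\cG=\{\pi(\lambda)g^i:\lambda\in\Lambda^i,\ 1\le i\le n\}.
\]
It is a \emph{frame} when the operator $Sf=\sum_{i}\sum_{\lambda\in\Lambda^i}\ip{f}{\pi(\lambda)g^i}\pi(\lambda)g^i$ is bounded and invertible on $L^2(\R^d)$. The dual atoms $\tilde g^i_\lambda=S^{-1}\pi(\lambda)g^i$ then give the expansions
\begin{equation}\label{eq_exp}
f=\sum_{i,\lambda}\ip{f}{\pi(\lambda)g^i}\tilde g^i_\lambda=\sum_{i,\lambda}\ip{f}{\tilde g^i_\lambda}\pi(\lambda)g^i .
\end{equation}
To describe another function space by these coefficients one wants $S$ to be bounded and invertible on that space. On modulation spaces this holds for well-localized windows, whatever the sets $\Lambda^i$ are \cite{BCHL,Gr04}.

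Much less is known for $L^p$ and for the Wiener amalgam spaces. The theory in \cite{FW,GL,GH,GHO} concerns rectangular lattices, where Walnut's formula \cite{Wa} writes $S$ as a sum of weighted shifts. Invertibility was proved for one such lattice by Krishtal and Okoudjou \cite{KO}, and for finitely many by Balan, Christensen, Krishtal, Okoudjou and Romero \cite{BCKOR}. The latter paper, which is our starting point, stresses that the $L^p$-theory depends on the algebraic structure of the index sets. Frames on quasicrystals \cite{Kr,Ma} and frames quilted from pieces of lattices \cite{Do} have been studied in $L^2$ or in modulation spaces. We know of no $L^p$-theory for them.

Our aim is to find out how much structure is really needed. For boundedness the answer is complete. All frame operators over $\Lambda$ with Schwartz windows are bounded on $L^p$ if and only if the smoothed Dirac comb of $\Lambda$ is an $L^p$ Fourier multiplier in the frequency variable, uniformly in time (Theorem~\ref{th_bdd}). We call such sets \emph{$p$-regular}.

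Our main result, Theorem~\ref{th_main}, says that on two large classes of sets boundedness implies invertibility. The first class consists of all \emph{grids} $\Lambda_1\times\Lambda_2$, where $\Lambda_1,\Lambda_2\subset\R^d$ are arbitrary separated sets. If the $\Lambda^i$ are $1$-regular grids, then every frame $\cG$ with Schwartz windows is a Banach frame for all amalgam spaces. For windows such as Gaussians, the analogous statement holds for $p<2d/(2d-1)$ and the dual exponents, hence for every $p$ when $d=1$. The second class consists of the sets with polynomially many local patterns. There $p$-regularity gives invertibility for all exponents strictly between $p$ and $p'$, in every dimension. It follows that the $L^p$-theory, including the convergence of the rectangular partial sums of \eqref{eq_exp}, holds for $1<p<\infty$ on polyhedral quilts and quasicrystals (Corollary~\ref{co_poly}). For a generic quasicrystal, $p$-regularity is equivalent to the multiplier property of its acceptance domain (Theorem~\ref{th_model}).

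These results are not formal, because Wiener's lemma is false in the algebra of Fourier multipliers \cite{WP}. We show that this failure does reach Gabor frames. There are frames on $1$-regular sets with $S$ not invertible on $L^p$ (Theorem~\ref{th_ce1}). There is also a Gaussian frame on a grid arbitrarily close to a lattice for which $S$ is bounded on every $L^p$ and not invertible on $L^1$ (Theorem~\ref{th_ce2}).

The proof replaces Walnut's formula by an expansion of the powers of an operator along paths in the time-frequency plane. Each path contributes a product of $N$ translates of multipliers. Separation of the points shows that powers of a \emph{single} unimodular factor grow polynomially. A random sampling argument, in the spirit of Maurey's empirical method \cite{Pi}, then replaces a product of $N$ different translates by high powers of a few of them. The use of product estimates to prove spectral invariance of crossed products goes back to Schweitzer \cite{Sc}.

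Two limitations should be stated. We use Schwartz windows and polynomial weights, so the results of \cite{BCKOR} for rough windows on lattices are not contained in ours. For general grids and $p>1$, we do not know whether the restrictions on $p$ and on the windows in Theorem~\ref{th_main}(a) are necessary.

Section~\ref{sec2} characterizes boundedness and introduces the coefficient spaces. Section~\ref{sec3} proves the spectral invariance theorem. Section~\ref{sec4} applies it to Gabor frames, and Section~\ref{sec5} contains the counterexamples.

\section{Amalgam spaces and irregular Gabor systems}\label{sec2}
We write $z=(x,\xi)$ and $w=(y,\eta)$ for points of $\R^{2d}$, and $\pi(z)=M_\xi T_x$. The symplectic form $[\cdot,\cdot]$ is fixed by $\pi(z)\pi(w)=e^{2\pi i[z,w]}\pi(w)\pi(z)$. We put $\hat f(\xi)=\int f(t)e^{-2\pi i\xi\cdot t}dt$ and $\gamma(t)=2^{d/4}e^{-\pi|t|^2}$. On the Schwartz class $\Sch$ we use the norms $|\varphi|_m=\max_{|\alpha|\le m}\sup_t(1+|t|)^m|\partial^\alpha\varphi(t)|$. A set is \emph{separated} if the distances between its points are bounded below.

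\subsection{Amalgam spaces and multipliers}
A \emph{weight} is a positive function $v$ on $\R^d$ with $v(x+y)\le C(1+|x|)^sv(y)$ for some $s\ge0$, its order. With $Q=[0,1)^d$ and $1\le r,q\le\infty$, the amalgam space $W=W(L^r,L^q_v)$ has the norm
\[
\norm f_W=\bigl\lVert\bigl(v(k)\norm f_{L^r(k+Q)}\bigr)_{k\in\Z^d}\bigr\rVert_{\ell^q}.
\]

From now on $1\le p\le2$, and $p'$ is the dual exponent. Let $\Mu_p(G)=\Mu_{p'}(G)$ be the Banach algebra of $L^p$ Fourier multipliers on the frequency domain $G$, which is $\R^k$ or a lattice. We write $\Mu_p=\Mu_p(\R^d)$, and $m(D)$ for the operator with multiplier $m$. Thus $\Mu_2=L^\infty$, and $\Mu_1$ consists of the Fourier transforms of finite measures. We use the following standard facts \cite{dL,EG,Jo}.
\begin{itemize}
\item[(M1)] Translations are isometries of $\Mu_p(G)$, and its unit ball is closed under pointwise limits.
\item[(M2)] If $p<r\le2$, then $\norm m_{\Mu_r}\le\norm m_{\Mu_p}^{1-\theta}\norm m_\infty^\theta\le\norm m_{\Mu_p}$, where $\theta=\theta(p,r)\in(0,1]$.
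\item[(M3)] Composing a continuous multiplier with a continuous homomorphism does not increase its norm. Conversely, a continuous $m$ on $\R^k$ satisfies $\norm m_{\Mu_p(\R^k)}\le\sup_{\delta>0}\norm{m(\delta\,\cdot)}_{\Mu_p(\Z^k)}$.
\item[(M4)] For a lattice $L\subset\R^k$, the bilinear map $(c,\Phi)\mapsto\sum_{\ell\in L}c(\ell)\Phi(\ell-\cdot)$ is continuous from $\Mu_p(L)\times\Sch(\R^k)$ to $\Mu_p(\R^k)$.
\end{itemize}
The next lemma is a form of Herz's transference principle \cite{He}.

\begin{lemma}\label{le_herz}
Let $A\in B(L^p(\R^d))$ and $g_1,g_2\in\Sch$. Then $m(\xi)=\ip{AM_\xi g_1}{M_\xi g_2}$ satisfies $\norm m_{\Mu_p}\le\norm A\,\norm{g_1}_p\norm{g_2}_{p'}$.
\end{lemma}
\begin{proof}
Let $\hat f_1,\hat f_2\in C_c^\infty$. Since $g_jf_j(\cdot+y)=\int\hat f_j(\xi)e^{2\pi i\xi\cdot y}M_\xi g_j\,d\xi$, Fourier inversion gives
\[
\ip{m(D)f_1}{f_2}=\int\ip{A(g_1f_1(\cdot+y))}{g_2f_2(\cdot+y)}\,dy .
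\]
By H\"older's inequality this is at most $\norm A\norm{g_1}_p\norm{f_1}_p\norm{g_2}_{p'}\norm{f_2}_{p'}$ in modulus.
\end{proof}

For a bounded continuous function $u$ on $\R^{2d}$ put
\[
\norm u_{[p]}=\sup_{x\in\R^d}\norm{u(x,\cdot)}_{\Mu_p}.
\]
Let $\cB_p$ be the Banach algebra of those $u$ for which this norm is finite and $z\mapsto u(z+\cdot)$ is norm continuous. For a separated set $\Lambda\subset\R^{2d}$ and $\varphi\in\Sch(\R^{2d})$ let
\[
u_\varphi(z)=u^\Lambda_\varphi(z)=\sum_{\lambda\in\Lambda}\varphi(\lambda-z).
\]
We say that $\Lambda$ is \emph{$p$-regular} if it is separated and $\norm{u_\varphi}_{[p]}<\infty$ for every $\varphi\in C_c^\infty(\R^{2d})$.

\begin{lemma}\label{le_cont}
If $\Lambda$ is $p$-regular, then $\varphi\mapsto u_\varphi$ is continuous from $\Sch(\R^{2d})$ to $\cB_p$.
\end{lemma}
\begin{proof}
On the Fr\'echet space of test functions supported in a fixed cube, the seminorm $\norm{u_\varphi}_{[p]}$ is finite and, by (M1), lower semicontinuous. By Baire's theorem it is continuous. It is also invariant under translations of $\varphi$, so a periodic partition of unity gives $\norm{u_\varphi}_{[p]}\le C|\varphi|_m$ on $\Sch$. Finally, translation is continuous in $\Sch$.
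\end{proof}

\subsection{Boundedness of the frame operators}
The \emph{kernel} of $A\in B(L^2)$ is
\[
k_A(z,w)=\ip{A\pi(z)\gamma}{\pi(z)\pi(w)\gamma}.
\]
Let $\cC_p$ be the class of operators for which $w\mapsto k_A(\cdot,w)$ is continuous with values in $\cB_p$ and decays in norm faster than every power of $|w|$. The decay implies that they act continuously on $\Sch$ and $\Sch'$. For $s\ge0$ put
\[
\norm A_{p,s}=\int_{\R^{2d}}\norm{k_A(\cdot,w)}_{[p]}(1+|w|)^s\,dw .
\]
For $g,h\in\Sch$ let $C_gf=(\ip f{\pi(\lambda)g})_{\lambda\in\Lambda}$ and $R_hc=\sum_{\lambda\in\Lambda}c_\lambda\pi(\lambda)h$. The series converges in $\Sch'$ when $c$ is polynomially bounded. We write $S_{g,h}=R_hC_g$.

\begin{prop}\label{pr_calc}
The following statements hold.
\begin{itemize}
\item[(a)] $\cC_p$ is a unital algebra, and $\norm\cdot_{p,s}$ is submultiplicative. There is a continuous unimodular function $c$ such that
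\begin{equation}\label{eq_prod}
k_{AB}(z,w)=\int c(w',w)\,k_B(z,w')\,k_A(z+w',w-w')\,dw' .
\end{equation}
\item[(b)] If $p\le r\le p'$, $v$ has order $s$ and $W=W(L^r,L^q_v)$, then $\norm A_{B(W)}\lesssim\norm A_{p,s}$ for $A\in\cC_p$.
\item[(c)] If $\Lambda$ is $p$-regular, then $S_{g,h}\in\cC_p$, and $\norm{S_{g,h}}_{p,s}\lesssim|g|_m|h|_m$ for some $m$ independent of $g,h$.
\end{itemize}
\end{prop}
\begin{proof}
For each $z$ we have $f=\int\ip f{\pi(z)\pi(w')\gamma}\pi(z)\pi(w')\gamma\,dw'$. Apply this to $f=B\pi(z)\gamma$ and write $\pi(w)$ as a unimodular multiple of $\pi(w')\pi(w-w')$. The scalar relating $\pi(z)\pi(w')$ to $\pi(z+w')$ then occurs on both sides of an inner product and cancels. This gives \eqref{eq_prod}. The kernel of the identity is $\ip\gamma{\pi(w)\gamma}$, and (a) follows.

For (b), start from the weak integral
\[
Af=\iint k_A(z,w)\ip f{\pi(z)\gamma}\,\pi(z)\pi(w)\gamma\,dz\,dw .
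\]
With $m_{x,w}(\xi)=k_A((x,\xi),w)$, integration in $\xi$ gives
\[
Af=\iint (T_x\pi(w)\gamma)\cdot m_{x,w}(D)(f\,T_x\gamma)\,dx\,dw .
\]
Since $|T_x\pi(w)\gamma|=T_{x+y}\gamma$, Minkowski's inequality yields
\[
\norm{Af}_{L^r(j+Q)}\lesssim\int\norm{k_A(\cdot,w)}_{[p]}\sum_{l\in\Z^d}e^{-|j-l-y|}\norm f_{L^r(l+Q)}\,dw .
\]
Now use $v(j)\lesssim(1+|y|)^s(1+|j-l-y|)^sv(l)$ and Young's inequality.

For (c), write $\pi(\lambda)$ as a multiple of $\pi(z)\pi(\lambda-z)$ to get
\begin{equation}\label{eq_ker}
k_{S_{g,h}}(\cdot,w)=u_{\Phi_w},\qquad\Phi_w(\mu)=\ip\gamma{\pi(\mu)g}\ip{\pi(\mu)h}{\pi(w)\gamma}.
\end{equation}
The function $(\mu,w)\mapsto\Phi_w(\mu)$ lies in $\Sch(\R^{4d})$ and depends continuously on $g$ and $h$. Lemma~\ref{le_cont} finishes the proof.
\end{proof}

\begin{theo}\label{th_bdd}
For a separated set $\Lambda\subset\R^{2d}$ the following are equivalent.
\begin{itemize}
\item[(a)] $\Lambda$ is $p$-regular.
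\item[(b)] For each $W=W(L^r,L^q_v)$ with $p\le r\le p'$ there is a Banach space $X(\Lambda)$ of polynomially bounded sequences such that $C_g:W\to X(\Lambda)$ and $R_h:X(\Lambda)\to W$ are bounded for all $g,h\in\Sch$.
\item[(c)] $S_{g,h}$ is bounded on $L^p(\R^d)$ for all $g,h\in\Sch$.
\end{itemize}
\end{theo}
\begin{proof}
Assume (a), and take $m>d+s$ as in Proposition~\ref{pr_calc}(c). Let $X(\Lambda)$ consist of the polynomially bounded sequences with
\begin{equation}\label{eq_X}
\norm c_{X(\Lambda)}=\sup\{\norm{R_hc}_W:h\in\Sch,\ |h|_m\le1\}<\infty .
\end{equation}
The mapping properties follow from Proposition~\ref{pr_calc}. To see that this is a complete norm, it suffices to show $|c_\mu|\lesssim(1+|\mu|)^s\norm c_{X(\Lambda)}$ for $\mu\in\Lambda$. For $\zeta\in\R^{2d}$,
\[
\ip{R_{\pi(\zeta)\gamma}c}{\pi(\mu)\pi(\zeta)\gamma}=\sum_\lambda c_\lambda e^{2\pi i[\lambda-\mu,\zeta]}\ip{\pi(\lambda)\gamma}{\pi(\mu)\gamma}.
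\]
The left side is at most $C(1+|\zeta|)^C(1+|\mu|)^s\norm c_{X(\Lambda)}$. Integrate against a Schwartz function of $\zeta$ with integral one whose Fourier transform is supported near $0$. By separation the right side becomes $c_\mu$. This proves (b), and (b) clearly implies (c).

Assume (c). The uniform boundedness principle gives $\norm{S_{g,h}}_{B(L^p)}\lesssim|g|_m|h|_m$ for some $m$. For $g=\pi(\zeta)\gamma$ we have
\[
\ip{S_{g,\gamma}\pi(z)g}{\pi(z)\gamma}=u_{\varphi_\zeta}(z),\qquad\varphi_\zeta(\mu)=e^{-2\pi i[\mu,\zeta]}e^{-\pi|\mu|^2}.
\]
Lemma~\ref{le_herz}, with $g_1=T_xg$ and $g_2=T_x\gamma$, shows that $\norm{u_{\varphi_\zeta}}_{[p]}$ grows at most polynomially in $\zeta$. If $\varphi\in C_c^\infty$, Fourier inversion for $e^{\pi|\cdot|^2}\varphi$ gives $\varphi=\int F(\zeta)\varphi_\zeta\,d\zeta$ with $F\in\Sch$. Hence $\norm{u_\varphi}_{[p]}<\infty$.
\end{proof}

\begin{remark}
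From now on $X(\Lambda)$ is the space \eqref{eq_X}. For a rectangular lattice it is the coefficient space of \cite{GHO}: one inclusion is the synthesis bound proved there, and the other follows by taking finitely many $h$ with small supports. Coefficient spaces on lattices are also defined through synthesis in \cite{DP}.
\end{remark}

\section{The algebra of a family of point sets}\label{sec3}
Throughout this section $\Lambda^1,\dots,\Lambda^n$ are $p$-regular.

\subsection{Functions of local patterns}
Call $u^{\Lambda^i}_\varphi$ \emph{elementary} if $\varphi\in C_c^\infty$ is real and the diameter of its support is less than the separation of $\Lambda^i$. Let $\cP_0$ be the set of all functions $F(u_1,\dots,u_l)$, where the $u_j$ are elementary and $F:\R^l\to\mathbb C$ is smooth. This is a translation-invariant unital algebra.

\begin{lemma}\label{le_tame}
$\cP_0$ is dense in the closed unital subalgebra $\cP\subset\cB_p$ generated by the functions $u_\varphi^{\Lambda^i}$, $\varphi\in\Sch$. For each real $u\in\cP_0$, the norm $\norm{e^{itu}}_{[p]}$ grows at most polynomially in $t\in\R$.
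\end{lemma}
\begin{proof}
In the sum defining an elementary $u_\varphi(z)$ at most one term is nonzero. Therefore
\[
e^{itu_\varphi}=1+u_{e^{it\varphi}-1},
\]
whose norm grows polynomially by Lemma~\ref{le_cont}. The $u_j$ are bounded, so we may multiply $F$ by a fixed cutoff. Then
\[
F(u_1,\dots,u_l)=\int\hat F(t)\prod_je^{2\pi it_ju_j}\,dt
\]
converges in $\cP$, with norm controlled by finitely many derivatives of $F$ on a compact set. Applying this bound to $e^{itF}$ gives the growth estimate. Density follows from Lemma~\ref{le_cont} and a partition of unity.
\end{proof}

We need to pass from powers to products of different translates. For $0\le b<1$ let
\[
\psi(z)=\log(1+|z|)+|\xi|^b,
\]
with the last term omitted if $b=0$. This function is subadditive. Given points $z_j=(x_j,\xi_j)$, $1\le j\le N$, put $\Psi=1+\max_{j,l}\psi(z_j-z_l)$. Let $\varepsilon_j$ be independent symmetric random signs. We say that \emph{condition $(C_b)$} holds if for every $u\in\cP_0$ and $\delta>0$ there is $C$ such that
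\begin{equation}\label{eq_C}
\E\Bignorm{\sum_{j=1}^N\varepsilon_j\,u(x_j,\xi_j+\cdot)}_{\Mu_p}\le\delta N+C\Psi
\end{equation}
for all $N$ and all $z_1,\dots,z_N$.

A separated set $\Lambda$ has \emph{polynomial complexity} if for every $\varphi\in C_c^\infty$ and $\delta>0$ there is $C$ with the following property. For each $R\ge1$, the restrictions of the functions $u_\varphi(z+\cdot)$, $z\in\R^{2d}$, to the ball $B(0,R)$ can be covered by $CR^C$ balls of radius $\delta$ in the supremum norm.

\begin{prop}\label{pr_canc}
Condition $(C_b)$ holds in each of the following cases.
\begin{itemize}
\item[(a)] The $\Lambda^i$ are grids and $b=2d/p'<1$.
\item[(b)] The $\Lambda^i$ have polynomial complexity and are $p_0$-regular for some $p_0<p$, and $b=0$.
\end{itemize}
\end{prop}
\begin{proof}
(a) We first show that the slices $u(x,\cdot)$ of any $u\in\cP$ form a relatively compact subset of $\Mu_p$. The functions with this property form a closed algebra, so it suffices to treat $u_\varphi$ with $\varphi\in C_c^\infty$ and $\Lambda=\Lambda_1\times\Lambda_2$ nonempty. By Lemma~\ref{le_cont}, applied to tensor products, the map $\phi\mapsto\sum_{\omega\in\Lambda_2}\phi(\omega-\cdot)$ is continuous from $\Sch(\R^d)$ to $\Mu_p$. The slices of $u_\varphi$ are the images of the functions $\sum_{a\in\Lambda_1}\varphi(a-x,\cdot)$. These form a bounded, hence relatively compact, subset of $\Sch$.

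Fix $u$ and $\delta$. Choose a $\delta$-net $m_1,\dots,m_K$ for the slices of $u$. Choose a probability density $\kappa\in C_c^\infty(B(0,1))$ such that $\int u(x,\xi+\eta)\kappa(\eta)d\eta$ is within $\delta$ of $u$ in $\cB_p$. Up to an error of norm $2\delta N$, the sum in \eqref{eq_C} splits into $K$ sums of the form
\[
m(\xi)=\int m_l(\xi+\eta)\,\hat g_2(\eta)\,d\eta,\qquad\hat g_2=\sum_{j\in J}\varepsilon_j\kappa(\cdot-\xi_j),
\]
where $J\subset\{1,\dots,N\}$ is not random. We may assume $\xi_1=0$. Put $R=1+\max|\xi_j|$ and $\hat g_1=\chi(\cdot/R)$, where $\chi\in C_c^\infty$ equals $1$ on the unit ball. Then $m(\xi)=\ip{m_l(D)M_\xi g_1}{M_\xi g_2}$, and Lemma~\ref{le_herz} gives
\[
\norm m_{\Mu_p}\lesssim R^{d/p'}\norm{g_2}_{p'}.
\]
By Khintchine's inequality, $\E\norm{g_2}_t\lesssim\sqrt{tN}$ uniformly in $2\le t<\infty$. If $p>1$ we obtain $\E\norm m_{\Mu_p}\lesssim\sqrt{NR^b}$. If $p=1$, the identity $g_2=g_1*g_2$ gives $\norm{g_2}_\infty\lesssim R^{d/t}\norm{g_2}_t$, and we take $t=2+\log R$. In both cases the left side of \eqref{eq_C} is at most
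\[
2\delta N+C\sqrt{N\Psi}\le3\delta N+C'\Psi .
\]

(b) Let $Y$ be the supremum norm of the sum in \eqref{eq_C}. By Lemma~\ref{le_tame}, the $\Mu_{p_0}$-norm of this sum is $O(N)$. By (M2) and Young's inequality, its $\Mu_p$-norm is at most $\delta N+C_1Y$.

The covering property in the definition of polynomial complexity passes to $u=F(u_1,\dots,u_l)$, since $F$ is uniformly continuous on bounded sets. Put $R=1+\max|z_j-z_1|$. As $\xi$ varies, the vector $(u(x_j,\xi_j+\xi))_{j\le N}$ therefore stays within $\delta/C_1$, in every coordinate, of one of $CR^C$ fixed vectors with bounded entries. The maximal inequality for subgaussian variables gives $\E Y\le\delta N/C_1+C'\sqrt{N\Psi}$, and \eqref{eq_C} follows as before.
\end{proof}

The next estimate is the central step.

\begin{lemma}\label{le_prod}
Assume $(C_b)$. For every real $u\in\cP_0$ and $\delta>0$ there is $C$ such that, for all $N$ and all $z_1,\dots,z_N$,
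\[
\Bignorm{\prod_{j=1}^Ne^{iu(z_j+\cdot)}}_{[p]}\le e^{\delta N+C\Psi}.
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{le_tame} there is $L>1$ with $\log\norm{e^{iLu}}_{[p]}\le\delta L/2$. Fix $x$ and put $m_j=u(x+x_j,\xi_j+\cdot)$. Let $\beta_j\in\{0,1\}$ be independent with mean $1/L$. For every outcome,
\[
\prod_je^{im_j}=\prod_{j:\beta_j=1}e^{iLm_j}\cdot\exp\Bigl(i\sum_j(1-L\beta_j)m_j\Bigr).
\]
Take norms, logarithms and expectations. The left side is not random, so
\[
\log\Bignorm{\prod_je^{im_j}}_{\Mu_p}\le\frac{\delta N}2+\E\Bignorm{\sum_j(1-L\beta_j)m_j}_{\Mu_p}.
\]
Let $(\beta_j')$ be an independent copy of $(\beta_j)$. By Jensen's inequality, symmetry and the contraction principle, the last term is at most
\[
L\,\E\Bignorm{\sum_j\varepsilon_j(\beta'_j-\beta_j)m_j}_{\Mu_p}\le L\,\E\Bignorm{\sum_j\varepsilon_jm_j}_{\Mu_p}.
\]
Apply \eqref{eq_C} with $\delta/(2L)$. The resulting bound does not depend on $x$.
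\end{proof}

\subsection{Spectral invariance}
Let $\cA_b$ be the set of all $A\in\cC_p$ such that $k_A(\cdot,w)\in\cP$ for every $w$ and
\[
\norm{k_A(\cdot,w)}_{[p]}\le C_Me^{-M\psi(w)}\qquad\text{for every }M .
\]
By \eqref{eq_prod} and the subadditivity of $\psi$, it is a unital algebra.

We use the weighted form of Sjöstrand's theorem \cite{Sj} due to Gr\"ochenig \cite[Theorem 3.2 and Section 4]{Gr06}: the operators with $\norm A_{2,s}<\infty$ form a Banach algebra that is inverse-closed in $B(L^2)$. In particular $\lim_N\norm{A^N}_{2,s}^{1/N}$ is the spectral radius of $A$ on $L^2$.

\begin{theo}\label{th_spec}
Assume $(C_b)$. For all $A\in\cA_b$ and $s\ge0$, the number $\varrho(A)=\lim_N\norm{A^N}_{p,s}^{1/N}$ equals the spectral radius of $A$ on $L^2(\R^d)$.
\end{theo}
\begin{proof}
It suffices to prove
\begin{equation}\label{eq_four}
\varrho(A)\le4\norm A_{2,s},\qquad A\in\cA_b .
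\end{equation}
Indeed, applying this to $A^l$ gives $\varrho(A)\le\lim_l\norm{A^l}_{2,s}^{1/l}$, and the reverse inequality follows from (M2).

Write $k_w=k_A(\cdot,w)$ and fix $\delta>0$. By Lemma~\ref{le_tame} there is a Borel function $w\mapsto a_w\in\cP_0$, with bounded support and finitely many values, such that
\[
\int\norm{k_w-a_w}_{[p]}(1+|w|)^s\,dw<\delta .
\]
If $0\ne a\in\cP_0$ and $\beta=2\norm a_\infty$, then $a=\beta\cos u_1+i\beta\cos u_2$, where $u_1=\arccos(\operatorname{Re}a/\beta)$ and $u_2=\arccos(\operatorname{Im}a/\beta)$ belong to $\cP_0$. Hence there is a finite set $\mathcal U\subset\cP_0$ of real functions such that
\[
k_w=\sum_{u\in\mathcal U}c_u(w)e^{iu}+(k_w-a_w),\qquad\sum_u|c_u(w)|\le4\norm{a_w}_\infty .
\]
Put $H(w)=\bigl(4\norm{a_w}_\infty+\norm{k_w-a_w}_{[p]}\bigr)(1+|w|)^s$. Then $\int H\le4\norm A_{2,s}+5\delta$, and $He^{M\psi}$ is integrable for every $M$.

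Iterating \eqref{eq_prod}, with $z_1=0$ and $z_j=w_1+\dots+w_{j-1}$, we get
\[
\norm{A^N}_{p,s}\le\int\Bignorm{\prod_{j=1}^Nk_{w_j}(z_j+\cdot)}_{[p]}\prod_{j=1}^N(1+|w_j|)^s\,dw_1\cdots dw_N .
\]
Insert the decomposition of $k_w$ and expand. The factors commute. In each term we collect the exponentials that belong to the same $u\in\mathcal U$, and apply Lemma~\ref{le_prod} to each group. The remaining factors are estimated by their norms. This gives a constant $C$, independent of $N$, with
\[
\norm{A^N}_{p,s}\le\int e^{\delta N+C\Psi}\prod_{j=1}^NH(w_j)\,dw_1\cdots dw_N .
\]
For any $R>0$, subadditivity gives
\[
\Psi\le1+\sup_{|z|\le RN}\psi(z)+\sum_{j:|w_j|>R}\psi(w_j),
\]
and the supremum is $o(N)$ because $b<1$. After this substitution the integral factorizes, and we find
\[
\varrho(A)\le e^\delta\Bigl(\int_{|w|\le R}H+\int_{|w|>R}He^{C\psi}\Bigr).
\]
Let $R\to\infty$ and then $\delta\to0$ to obtain \eqref{eq_four}.
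\end{proof}

\section{Dual Gabor frames on irregular sets}\label{sec4}
\subsection{Invertibility and expansions}

\begin{theo}\label{th_main}
Let $1\le p<2$, let $\Lambda^1,\dots,\Lambda^n$ be $p$-regular, and let $g^1,\dots,g^n\in\Sch(\R^d)$ generate a frame $\cG$ for $L^2(\R^d)$. Assume one of the following.
\begin{itemize}
\item[(a)] The $\Lambda^i$ are grids, $p<2d/(2d-1)$, and $p\le r\le p'$. If $p>1$, assume also that $|\widehat{g^i}(\xi)|\le C_M\exp(-M|\xi|^{2d/p'})$ for every $M$.
\item[(b)] The $\Lambda^i$ have polynomial complexity, and $p<r<p'$.
\end{itemize}
Then $S$ is invertible on $W=W(L^r,L^q_v)$ for all $1\le q\le\infty$ and every weight $v$. Moreover $\cG$ is a Banach frame for $W$:
\[
\norm f_W\asymp\sum_i\norm{C_{g^i}f}_{X(\Lambda^i)},\qquad f=S^{-1}\sum_iR_{g^i}C_{g^i}f .
\]
\end{theo}
\begin{proof}
In case (a) put $b=2d/p'$, which is less than $1$. In case (b) put $b=0$ and replace $p$ by $\min(r,r')$. In both cases $(C_b)$ holds by Proposition~\ref{pr_canc}.

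We claim that $S\in\cA_b$. For $b=0$ this follows from \eqref{eq_ker} and Proposition~\ref{pr_calc}(c). For $b>0$, the hypothesis gives $|\ip{g^i}{\pi(z)\gamma}|\le C_Me^{-M|\xi|^b}$. So the function $\Phi_w$ in \eqref{eq_ker}, with $g=h=g^i$, satisfies $\norm{\Phi_w}_\infty\le C_Me^{-M|\eta|^b}$ for every $M$. The Landau--Kolmogorov inequality on unit cubes gives
\[
|\Phi_w|_m\lesssim\norm{\Phi_w}_\infty^{1/2}|\Phi_w|_{2m}^{1/2},
\]
and the last factor decays faster than every power of $|w|$. The claim now follows from Lemma~\ref{le_cont}.

The operator $A=I-S/\norm S_{B(L^2)}$ belongs to $\cA_b$ and has norm less than $1$ on $L^2$. By Theorem~\ref{th_spec} and Proposition~\ref{pr_calc}(b), the series $\sum_NA^N$ converges in $B(W)$. Thus $S$ is invertible on $W$, and its inverse is given by the same series as on $L^2$. The remaining assertions follow from Theorem~\ref{th_bdd}.
\end{proof}

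The decay assumption in (a) holds for Gaussians, Hermite functions and band-limited Schwartz functions. Theorem~\ref{th_main} yields the following equivalences.

\begin{coro}
Let $\Lambda$ be a separated set that carries a Gabor frame with one Schwartz window. Suppose that $\Lambda$ is a grid and put $J=[1,\infty]$, or that $\Lambda$ has polynomial complexity and put $J=(1,\infty)$. The following are equivalent.
\begin{itemize}
\item[(a)] $\Lambda$ is $p$-regular for all $p\in J\cap[1,2]$.
\item[(b)] Every Gabor frame over $\Lambda$ with a Schwartz window has a frame operator that is bounded on $L^r$ for all $r\in J$.
\item[(c)] Every such frame operator is bounded and invertible on all spaces $W(L^r,L^q_v)$ with $r\in J$.
\end{itemize}
\end{coro}
\begin{proof}
Only the implication from (b) to (a) needs proof. If $g_0\in\Sch$ generates a frame and $g\in\Sch$, then $g_0+tg$ generates a frame for small real $t$. Its frame operator is a quadratic polynomial in $t$ with leading coefficient $S_{g,g}$. Hence $S_{g,g}$ is bounded on $L^r$. Polarize and apply Theorem~\ref{th_bdd}.
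\end{proof}

\begin{theo}\label{th_exp}
In the setting of Theorem~\ref{th_main}, let $r,q<\infty$, and let $\theta\in C_c^\infty(\R^{2d})$ satisfy $\theta(0)=1$. Then for every $f\in W$,
\begin{align*}
f&=\lim_{N\to\infty}\sum_{i,\lambda}\theta(\lambda/N)\ip f{\pi(\lambda)g^i}\tilde g^i_\lambda\\
&=\lim_{N\to\infty}\sum_{i,\lambda}\theta(\lambda/N)\ip f{\tilde g^i_\lambda}\pi(\lambda)g^i
\end{align*}
in the norm of $W$.
\end{theo}
\begin{proof}
Let $S_N$ be the frame operator with the factors $\theta(\lambda/N)$ inserted. Write $\theta(\lambda)=\int F(\zeta)e^{2\pi i[\lambda,\zeta]}d\zeta$ with $F\in\Sch$. The commutation relation gives
\[
S_N=\sum_i\int F(\zeta)\,\pi(\zeta/N)^{-1}S_{g^i,\pi(\zeta/N)g^i}\,d\zeta ,
\]
where the $i$-th operator is formed with $\Lambda^i$. By Proposition~\ref{pr_calc} the $S_N$, $N\ge1$, are uniformly bounded on $W$. For $f\in\Sch$ we have $S_Nf\to Sf$ in $\Sch$, so by density $S_N\to S$ strongly on $W$.

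The first sum in the statement is $S^{-1}S_Nf$. The second is $S_NS^{-1}f$. Indeed, the Neumann series also converges on $W(L^{r'},L^{q'}_{1/v})$, and its terms are self-adjoint, so $\ip{S^{-1}f}{\pi(\lambda)g^i}=\ip f{\tilde g^i_\lambda}$.
\end{proof}

\subsection{Quasicrystals and quilted frames}
Let $L\subset\R^d\times\R^d\times\R^k$, $k\ge0$, be a lattice on which the projection $\operatorname{pr}(a,\omega,y)=(a,\omega)$ is injective. If $\Pi\subset\R^{2d+k}$ is bounded in the $y$-direction, then $\Lambda=\operatorname{pr}(L\cap\Pi)$ is separated. Let $\theta\in C_c^\infty(\R^k)$ equal $1$ on the $y$-projection of $\Pi$. Since
\[
u_\varphi(z)=\sum_{\ell\in L}1_\Pi(\ell)\,(\varphi\otimes\theta)(\ell-(z,0)),
\]
(M3) and (M4) give
\begin{equation}\label{eq_jod}
\norm{u_\varphi}_{[p]}\le C|\varphi|_m\norm{1_\Pi}_{\Mu_p(L)} .
\end{equation}

We call $\Lambda$ and its translates \emph{polyhedral} if $\Pi$ is a Boolean combination of finitely many open or closed half-spaces. For $k=0$ these are the parts of lattices that lie in polyhedra, possibly unbounded. Finite families of them give quilted Gabor systems. For $k\ge1$ the class contains the Ammann--Beenker quasicrystal and the products of Fibonacci chains.

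\begin{coro}\label{co_poly}
Let $\cG$ be a frame with Schwartz windows over polyhedral sets. Then the conclusions of Theorem~\ref{th_main} hold for all $1<r<\infty$. If $q<\infty$, the partial sums of both series in \eqref{eq_exp} over the boxes $[-N,N]^d\times[-M,M]^d$ converge to $f$ in $W(L^r,L^q_v)$ as $N,M\to\infty$.
\end{coro}
\begin{proof}
Let $p>1$. By M.~Riesz's theorem, the indicator of a half-line is a pointwise limit of continuous functions that are bounded in $\Mu_p(\R)$. By (M1) and (M3), $\norm{1_\Pi}_{\Mu_p(L)}$ is then bounded in terms of $p$ and the number of half-spaces. So $\Lambda$ is $p$-regular by \eqref{eq_jod}.

Given $z$, choose $\ell_0\in L$ at bounded distance from $(z,0)$. On $B(0,R)$, the function $u_\varphi(z+\cdot)$ is determined by the bounded vector $z-\operatorname{pr}\ell_0$, on which it depends in a uniformly Lipschitz way, and by the set
\[
\{\ell\in L:|\ell|\le R+C,\ \ell_0+\ell\in\Pi\}.
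\]
The translates of one half-space cut a set of $K$ points in at most $K+1$ ways. Hence there are only polynomially many such sets, and $\Lambda$ has polynomial complexity. Theorem~\ref{th_main}(b) applies.

Restricting to a box adds $4d$ half-spaces. By \eqref{eq_jod}, \eqref{eq_ker} and Proposition~\ref{pr_calc}(b), the truncated frame operators are uniformly bounded on $W$. We conclude as in Theorem~\ref{th_exp}.
\end{proof}

For general quasicrystals the shape of the acceptance domain decides regularity. The assumptions on $L$ in the next theorem hold for almost every lattice, provided $0\notin\partial\Omega$.

\begin{theo}\label{th_model}
Let $k\ge1$, let $\Omega\subset\R^k$ be bounded with $|\partial\Omega|=0$, and let $\Lambda=\operatorname{pr}(L\cap(\R^{2d}\times\Omega))$. Assume that $L$ does not meet $\R^{2d}\times\partial\Omega$, and that the closure of $\{(a,y):(a,\omega,y)\in L\}$ contains $\{0\}\times\R^k$. Then $\Lambda$ is $p$-regular if and only if $1_\Omega\in\Mu_p(\R^k)$.
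\end{theo}
\begin{proof}
If $1_\Omega\in\Mu_p(\R^k)$, we mollify it and use (M3), (M1) and \eqref{eq_jod}.

Conversely, let $\Lambda$ be $p$-regular. Take $\varphi\in C_c^\infty(\R^{2d})$ and $\vartheta\in C_c^\infty(\R^d)$, both equal to $1$ at the origin. By (M3), the function
\[
(a,\omega,y)\mapsto u_\varphi(0,\omega)\vartheta(a)\theta(y)
\]
belongs to $\Mu_p(L)$. Choose the supports of $\varphi$ and $\vartheta$ small. Then, wherever $\vartheta(a)\theta(y)\ne0$, the only lattice point that can contribute to $u_\varphi(0,\omega)$ is $(a,\omega,y)$ itself. So this function equals $\chi(a)1_\Omega(y)$, where $\chi(a)=\varphi(a,0)\vartheta(a)$. Let $C$ be its norm.

For almost every $y_0$, no point of $L$ has $y+y_0\in\partial\Omega$. Translating by lattice points with $(a,y)\to(0,y_0)$ and using (M1), we see that $\chi(a)1_\Omega(y+y_0)$ has norm at most $C$. By averaging, so does $\chi(a)(1_\Omega*\kappa)(y)$ for each smooth probability density $\kappa$.

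Fix $\delta>0$. Compose the last multiplier with homomorphisms $\Z^k\to L$ that send the $j$-th basis vector $e_j$ to points with $(a,y)\to(0,\delta e_j)$. In the limit, $(1_\Omega*\kappa)(\delta\,\cdot)$ has norm at most $C$ in $\Mu_p(\Z^k)$. By (M3), $\norm{1_\Omega*\kappa}_{\Mu_p(\R^k)}\le C$. Now let $\kappa$ run through an approximate identity.
\end{proof}

If $|\Omega|>0$, such a set is never $1$-regular, because the elements of $\Mu_1$ are continuous. So the range of $r$ in Corollary~\ref{co_poly} is optimal. If $\Omega$ is a ball and $k\ge2$, Fefferman's theorem \cite{Fe} shows that $\Lambda$ is $p$-regular only for $p=2$.

\section{Failure of Wiener's lemma}\label{sec5}
In this section $d=1$.

\subsection{Regular sets}
Regularity alone does not suffice in Theorem~\ref{th_main}. The reason is that the frequency sets at different times may be independent of each other.

\begin{theo}\label{th_ce1}
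Let $1\le r<\infty$, $r\ne2$. There is a multi-window Gabor frame for $L^2(\R)$, with windows in $C_c^\infty$ and $1$-regular sets $\Lambda^i\subset2\Z\times\Z$, whose frame operator is not invertible on $L^r$. The bound $\norm f_r\lesssim\sum_i\norm{C_{g^i}f}_{X(\Lambda^i)}$ also fails.
\end{theo}
\begin{proof}
Take a real $g\in C_c^\infty$, supported in $[0,2]$, with $g(t)^2+g(t+1)^2=1$ on $[0,1]$. The functions $e_{k,n}=\pi(2k,n)g$ are orthonormal. The projection onto their span is $Pf=\sum_kF_k\,T_{2k}g$, where $F_k$ is the $1$-periodization of $f\,T_{2k}g$. Thus $P$ preserves $C_c^\infty$, and $f\mapsto(F_k)$ identifies $PL^r$ with $\ell^r(\Z,L^r(\T))$.

Choose real $h_1,h_2,h_3\in C_c^\infty$, supported in intervals of length less than $1$, with $\sum_{j,k}h_j(t-2k)^2=1$. They generate a Parseval frame over $2\Z\times\Z$. Since $P$ commutes with the corresponding time-frequency shifts, the windows $g$ and $(I-P)h_j$ also generate a Parseval frame, which we call $\cG_0$.

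On $\ell^r(\Z/q\Z)$ consider the reflection $F\mapsto F-2\operatorname{mean}(F)$. Suppose $r<2$. On the indicator of a set of relative size $\sigma<1/2$, the reflection multiplies the $r$-th power of the norm by $(1-2\sigma)^r+(1-\sigma)2^r\sigma^{r-1}$. This exceeds $1$ for small $\sigma$. Hence its norm is at least some $\kappa>1$ for all large $q$. By duality the same is true for $r>2$. Choose distinct large primes $q_k$, $k\in\Z$. Put $s_k(n)=-1$ if $q_k$ divides $n$, and $s_k(n)=1$ otherwise.

Define $Ue_{k,n}=s_k(n)e_{k+1,n}$ and $U=0$ on $\ker P$. Then $U$ and $U^*$ are contractions on $L^2$ and are bounded on $L^r$. On $PL^r$, the operator $U^*$ maps $(F_k)$ to $(s_k(D)F_{k+1})$. Let $G$ be the subgroup of $\T$ of order $q_1\cdots q_N$, so that $G\cong\prod_{k=1}^N\Z/q_k\Z$. On each coset of $G$, the operator $s_k(D)$ acts as the above reflection in the $k$-th factor. Testing on tensor products gives $\norm{(U^*)^N}_{B(L^r)}\gtrsim\kappa^N$. Therefore $U^*$ has an approximate eigenvalue $1/\bar c$ on $L^r$ with $|c|<1$.

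The system $\cG=(I-cU)\cG_0$ is a frame for $L^2$. It is a Gabor system: it has the windows $(I-P)h_j$ on $2\Z\times\Z$, and the windows $g\mp cT_2g$ on
\[
\Lambda^\pm=\{(2k,n):s_k(n)=\pm1\}.
\]
These sets are $1$-regular. Indeed, by Poisson's formula the $\Mu_1$-norm of $\sum_{n\in q\Z}\phi(n-\cdot)$ is $q^{-1}\sum_j|\hat\phi(j/q)|$, which is bounded uniformly for $q\ge1$ and for $\phi$ in a bounded subset of $\Sch$.

Finally, the coefficients of $f$ with respect to $\cG$ are those of $(I-\bar cU^*)f$ with respect to $\cG_0$. Along a sequence of approximate eigenvectors they tend to zero in the spaces $X(\Lambda^i)$, by Theorem~\ref{th_bdd}. Hence $Sf$ also tends to zero in $L^r$ along this sequence.
\end{proof}

\subsection{A Gaussian frame}
On grids, regularity cannot be replaced by boundedness of the single operator $S$. We use the classical Riesz product example of the Wiener--Pitt phenomenon; see \cite{GM}.

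\begin{theo}\label{th_ce2}
For every $\delta>0$ there are real numbers $\omega_n$ with $|\omega_n-n/3|<\delta$ such that $\{\pi(k,\omega_n)\gamma:k,n\in\Z\}$ is a frame for $L^2(\R)$ whose frame operator is bounded on $L^r$ for all $1\le r\le\infty$, but is not invertible on $L^1$.
\end{theo}
\begin{proof}
For a bounded complex sequence $c$ and $j\in\Z$ put
\[
\sigma_j^c(\xi)=\sum_nG_j(\xi-n/3-c_n),\qquad G_j(\xi)=\gamma(\xi+j)\gamma(\xi).
\]
If $c$ is real and $\omega_n=n/3+c_n$, Poisson's formula gives $S=\sum_jM_j\sigma^c_j(D)$. For $\omega\in\mathbb C$ let $V(\omega)$ be the column vector $(\gamma(l-\omega))_{l\in\Z}$. The matrix
\[
H(c)=\sum_nV(n/3+c_n)V(n/3+c_n)^{\mathsf T}
\]
is bounded on $\ell^2(\Z)$, and its $(l+j,l)$ entry is $\sigma_j^c(l)$. For $0<a<1/2$ let $\rho$ be the Riesz product $\prod_{j\ge1}(1+2a\cos2\pi4^jt)$ on $\T$. Then $\hat\rho(0)=1$, and $0\le\hat\rho(n)\le a$ for $n\ne0$.

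\emph{Step 1. For small $a$ there is a nonreal $w$, bounded independently of $a$, for which $H(w\hat\rho)$ is not invertible.}
Write $H(w\hat\rho)=B_a(w)+V(w)V(w)^{\mathsf T}$. As $a\to0$, $B_a(w)$ converges in norm, locally uniformly in $w$, to $B=\sum_{n\ne0}V(n/3)V(n/3)^{\mathsf T}$. The terms with $n\equiv1\pmod3$ add up to $KK^{\mathsf T}$, where $K=(\gamma(l-k-1/3))_{l,k}$ is strictly diagonally dominant. So $B$ is positive and invertible.

The entire function $\Delta(w)=1+V(w)^{\mathsf T}B^{-1}V(w)$ has order at most $2$. On $\R$ it is real and lies between $1$ and a constant. If it had no zeros, Hadamard's theorem would force it to be constant. However, $A=B+V(0)V(0)^{\mathsf T}$ commutes with the shift, and the Sherman--Morrison formula gives
\[
\Delta(k)=1+V(0)^{\mathsf T}A^{-1}V(0)+\Delta(0)\bigl(V(k)^{\mathsf T}A^{-1}V(0)\bigr)^2,\qquad k\in\Z .
\]
The last term is positive at $k=0$ and tends to zero at infinity. So $\Delta$ has a zero $w_0$, which is not real. By Hurwitz's theorem, $1+V(w)^{\mathsf T}B_a(w)^{-1}V(w)$ has a zero $w$ near $w_0$ for small $a$. Then $H(w\hat\rho)$ annihilates the nonzero vector $B_a(w)^{-1}V(w)$.

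\emph{Step 2. The frame.}
Write $w=R\zeta$ with $R>0$ and $|\zeta|=1$, and let $c=R(\hat\rho-1_{\{0\}})$. This is a real element of $\Mu_1(\Z)$, and $\norm c_\infty\le Ra<\min(\delta,1/10)$ for small $a$. The set $\Z\times\{n/3+c_n\}$ is separated and has uniform density $3$. It therefore carries a Gaussian frame, since lower density greater than $1$ suffices for this \cite{Ly,SW}.

For a bounded sequence $e$ and $F\in\Sch$ put $E(e,F)=\sum_ne_nF(\cdot-n/3)$. If $e\in\Mu_1(\Z)$, this is the Fourier transform of a $3$-periodic measure multiplied by $\hat F(-\,\cdot)$. Hence
\[
\norm{E(e,F)}_{\Mu_1}\le3\norm e_{\Mu_1(\Z)}\sum_{l\in\Z}\sup_{[3l,3l+3]}|\hat F| .
\]
Since $|\widehat{G_j}(t)|=e^{-\pi(j^2+t^2)/2}$, the Taylor series
\begin{equation}\label{eq_taylor}
\sigma_j^c=\sum_{k\ge0}\frac{(-1)^k}{k!}E(c^k,G_j^{(k)})
\end{equation}
converges in $\Mu_1$, and $\norm{\sigma_j^c}_{\Mu_1}\lesssim e^{-\pi j^2/2}$. So $S$ is bounded on every $L^r$.

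\emph{Step 3. A character that turns $c$ into $w\hat\rho$.}
With respect to $\rho^{*k}$, $k\ge0$, the functions $e^{2\pi i4^jt}$ are uncorrelated with mean $a^k$. Their averages converge to $a^k$ almost everywhere, so the measures $\rho^{*k}$ are mutually singular. Thus $\hat\rho$ generates a copy of $\ell^1(\Z_+)$ in $\Mu_1(\Z)$, in which its spectrum is the closed unit disc. Boundary points remain in the spectrum in the larger algebra. So $\Mu_1(\Z)$ has a character $\chi$ with $\chi(\hat\rho)=\zeta$.

For $e\in\Mu_1(\Z)$ and $m\in\Mu_1(\R)$ put
\[
e^\chi(n)=\chi(e(n+\cdot)),\qquad m^\chi(\xi)=\chi(m(\xi+\cdot/3)).
\]
Both maps are contractive unital homomorphisms into the bounded functions, and both commute with translations. On $L^1(\rho)$ the character $\chi$ is given by a function of modulus at most $1$ with mean $\zeta$. That function must be the constant $\zeta$, so $\hat\rho^\chi=\zeta\hat\rho$. Since $\hat\rho\,1_{\{0\}}=1_{\{0\}}$ and $\zeta\hat\rho$ never equals $1$, we get $1_{\{0\}}^\chi=0$. Therefore $c^\chi=w\hat\rho$.

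The identity $E(e,F)(\xi+l/3)=\sum_ne_{n+l}F(\xi-n/3)$ shows that $E(e,F)^\chi=E(e^\chi,F)$. By \eqref{eq_taylor}, $(\sigma_j^c)^\chi=\sigma_j^{w\hat\rho}$.

\emph{Step 4. Conclusion.}
The operators $\sum_jM_jm_j(D)$ with $\sum_j\norm{m_j}_{\Mu_1}<\infty$ form an algebra. Send such an operator to the matrix with $(l+j,l)$ entry $m_j^\chi(l)$. This is a unital homomorphism into $B(\ell^2(\Z))$, and it maps $S$ to $H(w\hat\rho)$.

Suppose that $S$ is invertible on $L^1$. The map $y\mapsto T_yST_{-y}$ is smooth and $1$-periodic with values in $B(L^1)$, hence so is $y\mapsto T_yS^{-1}T_{-y}$. The Fourier coefficients of the latter are summable in norm. Each is a modulation $M_j$ times an operator on $L^1$ that commutes with translations. So $S^{-1}$ lies in the above algebra, and $H(w\hat\rho)$ is invertible. This contradicts Step 1.
\end{proof}

\end{document}
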